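\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\Var{\mathrm{Var}}
\def\Cov{\mathrm{Cov}}
\def\dk{d_{\mathrm{Kol}}}
\def\one{\mathbf{1}}

\begin{document}
\title{Normal approximation of associated random fields:\\ optimal bounds in the Kolmogorov distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Berry--Esseen inequality, with numerical constants, for sums of associated random variables indexed by a finite metric space. Neither stationarity nor mixing is assumed. For fields on $\ZZ^d$ with moments of order $p>3$ and exponentially decaying covariances, it gives the rate $n^{-1/2}$, and so removes the logarithm from the bounds of Birkel (1988) and Bulinski (1995). The proof localises Newman's covariance inequality near the jump of the test function, and ends with a recursive estimate of the kind used by Nourdin, Peccati and Yang on the Wiener space. We deduce (i) the exact worst-case rate under polynomial decay of the tails and of the covariances, and (ii) a Lyapunov-type bound for bounded fields, which also holds under negative association.
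\end{abstract}

\section{Introduction}

Let $\Lambda$ be a set with $n$ elements, and let $X=(X_i)_{i\in\Lambda}$ be a family of centered, square-integrable random variables. Following \cite{EPW}, one calls $X$ {\bf associated} if
\begin{equation}\label{e:ass}
\Cov\big(F(X),G(X)\big)\ge0
\end{equation}
for all coordinatewise nondecreasing $F,G:\RR^\Lambda\to\RR$ such that $F(X)$ and $G(X)$ are square-integrable. Nondecreasing functions of independent variables have this property, as do all spin systems satisfying the FKG inequality \cite{FKG}. We write
\[
S=\sum_{i\in\Lambda}X_i,\qquad \sigma^2=\Var(S),
\]
and assume that $\sigma>0$. The {\bf Kolmogorov distance} between two real random variables is $\dk(U,V)=\sup_z|\PP(U\le z)-\PP(V\le z)|$. This note is about the size of $\dk(S/\sigma,N)$, where $N$ is standard Gaussian.

\smallskip

Under association, covariances alone control the dependence. Newman's central limit theorem \cite{N80} states that the sums of a stationary associated field over large cubes of $\ZZ^d$ are asymptotically normal as soon as the covariances are summable. Rates of convergence in this theorem have been studied since Wood \cite{Wood}; see the monograph \cite{BS}. The sharpest general bounds that we know of, due to Birkel \cite{Bir} for sequences and to Bulinski \cite{Bul} for fields, exceed the Berry--Esseen order $n^{-1/2}$ by a power of $\log n$, and these works leave open whether such a factor is needed. We show that it is not, provided the moments of some order $p>3$ are bounded. We also determine how fast the covariances must decay.

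\smallskip

Our strategy comes from the paper \cite{NPY} by Nourdin, Peccati and Yang, who used an estimate of Schulte and Yukich \cite{SY} to remove a logarithm from Malliavin--Stein bounds in the convex distance. In their setting, the logarithm is the price of bounding uniformly a function that is large only near the discontinuity of the test function. The probability of that region is controlled by the very distance under study, and this produces a {\bf recursive inequality} which can be solved. (Recursions in Stein's method go back to \cite{Bol,G}.) An associated field has no exact integration by parts formula, so our main task is to confine the errors of an approximate one to such a region. We do this by monotonicity.

\smallskip

Section \ref{ss:elements} collects the tools, and Section \ref{ss:known} reviews earlier bounds. Our results are stated in Sections \ref{ss:main} and \ref{ss:app}.

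\smallskip

\noindent{\it Conventions.} The set $\Lambda$ carries a metric, and $B(i,r)$ is the closed ball of $\Lambda$ with center $i$ and radius $r$. Subsets of $\ZZ^d$ are given the distance $|i-j|$ induced by the supremum norm.

\subsection{Elements of association and of Stein's method}\label{ss:elements}

We identify a random variable $F(X)$ with the function $F$ that defines it, and call it {\bf increasing} if $F$ is coordinatewise nondecreasing. We write $F\ll\widetilde F$, and say that $\widetilde F$ {\bf dominates} $F$, if
\[
|F(x')-F(x)|\le \widetilde F(x')-\widetilde F(x)\quad\text{whenever $x\le x'$ coordinatewise}.
\]
Equivalently, both $\widetilde F+F$ and $\widetilde F-F$ are increasing. For associated $X$ and square-integrable variables, {\bf Newman's inequality} \cite{N80,N83} reads
\begin{equation}\label{e:newman}
F\ll\widetilde F,\quad G\ll\widetilde G\quad\Longrightarrow\quad |\Cov(F,G)|\le\Cov(\widetilde F,\widetilde G).
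\end{equation}
It follows by expanding $\Cov(\widetilde F+F,\widetilde G\pm G)+\Cov(\widetilde F-F,\widetilde G\mp G)\ge0$.

Two rules will provide dominating functions. If $F$ and $G$ are increasing and bounded, then
\begin{equation}\label{e:product}
FG\ll\|G\|_\infty F+\|F\|_\infty G.
\end{equation}
Next, let $F_1,\dots,F_m$ be increasing, with $(F_1,\dots,F_m)$ taking values in a convex set $\mathcal C$. Let $w\ge0$ be a bounded Borel function with primitive $\Psi$. If $|\partial_a\varphi(y)|\le w(y_1+\dots+y_m)$ on $\mathcal C$ for every $a$, then one has the {\bf chain rule}
\begin{equation}\label{e:chain}
\varphi(F_1,\dots,F_m)\ll\Psi(F_1+\dots+F_m).
\end{equation}
To see this, integrate along the segment joining the values of $(F_1,\dots,F_m)$ at $x$ and at $x'\ge x$; its direction has nonnegative coordinates. We will apply \eqref{e:chain} to continuous functions $\varphi$ having kinks at finitely many values of one coordinate. This is harmless, since along a segment that coordinate is either constant or meets those values finitely often.

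\smallskip

The {\bf zero-bias transform} $S^*$ of $S$, introduced in \cite{GR}, is characterised by
\begin{equation}\label{e:zb}
\EE[Sg(S)]=\sigma^2\,\EE g'(S^*)\quad\text{for all Lipschitz }g.
\end{equation}
Its density is $x\mapsto\sigma^{-2}\EE[S\one_{\{S>x\}}]$, which is at most $\EE|S|/(2\sigma^2)\le1/(2\sigma)$. Let $f$ be the bounded solution of {\bf Stein's equation} $f'(x)=xf(x)+\one_{\{x\le z\}}-\PP(N\le z)$. By \cite[Lemma 2.3]{CGS}, $f$ is Lipschitz, and $xf(x)$ is nondecreasing with oscillation at most $1$. Thus $f'$ is a sum of two monotone functions, each of oscillation at most $1$. Since $\PP(S/\sigma\le z)-\PP(N\le z)=\EE f'(S/\sigma)-\EE f'(S^*/\sigma)$, one obtains the standard estimate
\begin{equation}\label{e:stein}
\dk(S/\sigma,N)\le2\,\dk(S,S^*).
\end{equation}

\subsection{Bounds with a logarithmic factor}\label{ss:known}

For $\Lambda\subset\ZZ^d$, dependence is usually measured by the {\bf Cox--Grimmett coefficient} \cite{CG}
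\[
u(r)=\max_{i\in\Lambda}\sum_{j\in\Lambda:\,|i-j|\ge r}\Cov(X_i,X_j),\qquad r\ge0.
\]
Suppose that $u$ decays exponentially and that $\sigma^2\ge cn$. For $d=1$, Birkel \cite{Bir} obtained the rate $n^{-1/2}\log^2n$ under bounded third moments, and $n^{-1/2}\log n$ under bounded moments of some order $p>3$. He also showed by an example that the first result fails if $u$ decays only like a power. Bulinski \cite{Bul} treated fields, with powers of the logarithm depending on $d$. Further rates were obtained by Louhichi \cite{Lou}. Bounds in the Wasserstein distance were derived through Stein's method by Goldstein and Wiroonsri \cite{GW} and, under negative association, by Wiroonsri \cite{Wi}.

The order $n^{-1/2}$ is known for other kinds of dependence, such as uniform mixing \cite{Rio}, local dependence \cite{CS}, and functions of independent variables satisfying a coupling condition \cite{J16,J23,J26}. These results rely on structure that is not part of our assumptions.

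\smallskip

The origin of the logarithm is easy to describe. If $Z$ is the sum of the $X_j$ lying farther than $r$ from $i$, then \eqref{e:newman} gives
\begin{equation}\label{e:uniform}
|\Cov(X_i,g(Z))|\le\|g'\|_\infty\,u(r).
\end{equation}
To make the right-hand side of order $n^{-1/2}$, one needs $r$ of order $\log n$, and one then pays for the $r^d$ variables near $i$. The bound \eqref{e:uniform} gains nothing when $g'$ is supported on a short interval, although $Z$ rarely falls in such an interval.

\subsection{Main result: a bound without logarithmic loss}\label{ss:main}

We will separate near from far variables at many scales. Fix $K\ge1$, and choose radii, truncation levels and sizes
\[
0=r_0\le r_1\le\dots\le r_K,\qquad 0=m_0<m_1\le\dots\le m_K,\qquad v_1,\dots,v_K,
\]
such that
\begin{equation}\label{e:v}
v_k\ge m_k\max_{i\in\Lambda}|B(i,2r_k)|\quad(1\le k\le K),\qquad v_k\ge2v_{k-1}\quad(2\le k\le K).
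\end{equation}
For $0\le k\le K$, put
\[
X_i^{(k)}=\max\{-m_k,\min\{X_i,m_k\}\},\qquad L_i^{(k)}=\sum_{j\in B(i,r_k)}X_j^{(k)},\qquad \sigma_k^2=\sum_{i\in\Lambda}\Cov\big(X_i^{(k)},L_i^{(k)}\big).
\]
Thus $\sigma_k^2$ is the part of the variance visible at scale $k$. Association implies that $0=\sigma_0^2\le\sigma_1^2\le\dots\le\sigma_K^2\le\sigma^2$.

\begin{theorem}\label{t:main}
Let $X$ be a centered, square-integrable, associated family indexed by a finite metric space. For every choice of scales satisfying \eqref{e:v},
\[
\dk(S/\sigma,N)\le\frac{500}{\sigma^3}\sum_{k=1}^Kv_k\big(\sigma_k^2-\sigma_{k-1}^2\big)+4\Big(1-\frac{\sigma_K^2}{\sigma^2}\Big).
\]
\end{theorem}

With $K=1$, the whole visible variance is multiplied by the size of a single neighbourhood, and the logarithm of Section \ref{ss:known} reappears. With several scales, each part of the variance is multiplied only by the size at which it becomes visible.

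\subsection{Applications}\label{ss:app}

\noindent\underline{\it The rate in Newman's theorem}. Fix $d\ge1$, $p>2$, $\lambda>0$ and $A\ge1$. For $\Lambda\subset\ZZ^d$, consider the conditions
\begin{equation}\label{e:hyp}
\max_{i\in\Lambda}\PP(|X_i|>x)\le Ax^{-p}\ \ (x>0),\qquad u(r)\le A(1+r)^{-\lambda}\ \ (r\ge0),\qquad\sigma^2\ge n/A.
\end{equation}
The first one holds whenever $\EE|X_i|^p\le A$ for all $i$. Define
\[
\rho=\frac{\lambda(p-2)}{\lambda+d(p-1)},\qquad
\varepsilon_n=\begin{cases}n^{-1/2}&\text{if }\rho>1,\\ n^{-1/2}\log n&\text{if }\rho=1,\\ n^{-\rho/2}&\text{if }\rho<1.\end{cases}
\]

\begin{corollary}\label{c:rate}
Let $\Lambda\subset\ZZ^d$ be any set with $n\ge2$ points, and let $X$ be a centered associated family satisfying \eqref{e:hyp}. Then
\[
\dk(S/\sigma,N)\le C\varepsilon_n,
\]
where $C$ depends only on $d,p,\lambda$ and $A$. In particular, the rate is $n^{-1/2}$ when
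\[
p>3\qquad\text{and}\qquad\lambda>d\,\frac{p-1}{p-3}.
\]
\end{corollary}

If $u$ decays exponentially, then $\lambda$ can be taken arbitrarily large. The corollary therefore removes the logarithm from the theorems of Birkel and Bulinski for every $p>3$. The next statement shows that all three rates are exact, and that $p=3$ has to be excluded.

\begin{prop}\label{p:lower}
In both items below, $\Lambda$ is a cube of $\ZZ^d$ with $n$ points, $n$ is large enough, and $c>0$ does not depend on $n$.
\begin{itemize}
\item[i)] For all $d\ge1$, $p>2$ and $\lambda>0$, there is a centered stationary associated field on $\ZZ^d$ which satisfies \eqref{e:hyp} for some fixed $A$, and for which $\dk(S/\sigma,N)\ge c\,\varepsilon_n$.
\item[ii)] For all $d\ge1$, there is a centered stationary associated field on $\ZZ^d$, with finite third moment and exponentially decaying covariances, for which $\dk(S/\sigma,N)\ge c\,n^{-1/2}(\log n)^{2d-1}$.
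\end{itemize}
\end{prop}

\medskip

\noindent\underline{\it Bounded fields}. For bounded variables, the estimate takes a closed form, and the proof also works for negative dependence. Recall from \cite{JP} that $X$ is {\bf negatively associated} if \eqref{e:ass} holds with the opposite sign whenever the increasing functions $F$ and $G$ depend on disjoint sets of coordinates.

\begin{theorem}\label{t:bounded}
Let $\Lambda\subset\ZZ^d$ be finite, and let $X$ be centered, with $|X_i|\le M$ for all $i$. If $X$ is associated or negatively associated, then
\[
\dk(S/\sigma,N)\le\frac{500\cdot8^d\,M}{\sigma^3}\sum_{i,j\in\Lambda}(1+|i-j|)^d\,|\Cov(X_i,X_j)|.
\]
\end{theorem}

\begin{remark}
The power $d$ cannot be lowered. Let $\Lambda$ be the union of $m$ disjoint cubes of side $R$, and let $X$ equal one random sign on each cube, the signs being independent and symmetric. Both sides of the inequality are then of order $m^{-1/2}$, uniformly in $R$.
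\end{remark}

For an associated family, $\sigma^2\ge\sum_i\Var(X_i)$. Hence a bounded, non-degenerate, stationary associated field with $\sum_j|j|^d\,\Cov(X_0,X_j)<\infty$ satisfies $\dk(S/\sigma,N)\le C|\Lambda|^{-1/2}$ for all finite $\Lambda\subset\ZZ^d$, whatever their shape. An example is the magnetisation in the plus state of the nearest-neighbour ferromagnetic Ising model, at any temperature and external field other than the critical point. Indeed, this state is associated \cite{FKG}, and its covariances decay exponentially by \cite{DGR} and the earlier results recalled there. At high temperature or in a non-zero field, this rate can also be reached by cumulant methods \cite{FMN}.

\medskip

Sections \ref{pf:main}, \ref{pf:rate} and \ref{pf:bounded} contain the proofs of Theorem \ref{t:main}, Corollary \ref{c:rate} and Theorem \ref{t:bounded}. The examples of Proposition \ref{p:lower} are built in Appendix \ref{s:lower}.

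\section{Proofs}

\subsection{Proof of Theorem \ref{t:main}}\label{pf:main}

Write $c_k=\sigma_k^2-\sigma_{k-1}^2$. The first three steps bound $\PP(S^*>z)-\PP(S>z)$ by probabilities that $S$ is close to $z$, and the fourth one closes the recursion. Removing larger and larger neighbourhoods of a site is a classical device \cite{Tik}. The specific feature here is that the error made at each scale is absorbed by widening the test function.

\medskip
\noindent\underline{\it Step 1 (positive functionals)}. Let $h$ be a bounded Borel function on $\RR$, and let $g$ be a primitive of $h$. For $0\le k\le K$, set
\begin{equation}\label{e:nu}
\nu_k(h)=\sum_{i\in\Lambda}\Big\{\Cov\big(X_i^{(k)},\,g(S-L_i^{(k)})\big)+\Cov\big(X_i-X_i^{(k)},\,g(S)\big)\Big\}.
\end{equation}
The variables $X_i^{(k)}$, $X_i-X_i^{(k)}$, $S-L_i^{(k)}$ and $S$ are increasing. By \eqref{e:ass}, the linear functional $\nu_k$ is therefore positive: $h\ge0$ implies $\nu_k(h)\ge0$. The definition and \eqref{e:zb} also give
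\begin{equation}\label{e:ends}
\nu_0(h)=\sigma^2\,\EE h(S^*),\qquad\nu_k(1)=\sigma^2-\sigma_k^2.
\end{equation}

\medskip
\noindent\underline{\it Step 2 (localised integration by parts)}. The following lemma replaces the uniform bound \eqref{e:uniform}. Its error term only sees a neighbourhood of the support of $h'$.

\begin{lemma}\label{l:step}
Let $1\le k\le K$. Let $h$ be bounded, continuous, nondecreasing, and of class $C^1$ outside a finite set. Let $w\ge0$ be a bounded Borel function such that $h'(t)\le w(x)$ whenever $|t-x|\le v_k$ and $h'(t)$ exists. Then
\[
\nu_{k-1}(h-5v_kw)\le\nu_k(h)+c_k\,\EE h(S+v_k).
\]
\end{lemma}

\begin{proof}
Write $v=v_k$, and let $g$ and $\Psi$ be primitives of $h$ and $w$. For $i\in\Lambda$, define
\[
U_i=S-L_i^{(k)},\qquad Z_i=S-\sum_{j\in B(i,2r_k)}X_j^{(k)},
\]
as well as
\[
\xi_{i,1}=X_i^{(k-1)},\quad V_{i,1}=S-L_i^{(k-1)},\qquad\xi_{i,2}=X_i^{(k)}-X_i^{(k-1)},\quad V_{i,2}=S,
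\]
and $Y_{i,a}=V_{i,a}-U_i$ for $a=1,2$. All these variables are increasing, and so are $U_i-Z_i$ and $L_i^{(k)}-Y_{i,a}$. The variable $Y_{i,a}$ is a sum over $B(i,r_k)$, and $U_i-Z_i$ is a sum over $B(i,2r_k)\setminus B(i,r_k)$, of terms bounded by $m_k$. Hence, by \eqref{e:v},
\begin{equation}\label{e:size}
|Y_{i,a}|+|U_i-Z_i|\le v.
\end{equation}
Set $e_i=\sum_a\Cov(\xi_{i,a},\Psi(V_{i,a}))\ge0$. Then
\begin{equation}\label{e:ei}
\sum_ie_i=\nu_{k-1}(w)-\sum_i\Cov\big(X_i-X_i^{(k)},\Psi(S)\big)\le\nu_{k-1}(w).
\end{equation}

By \eqref{e:nu},
\[
\nu_{k-1}(h)-\nu_k(h)=\sum_{i,a}\Cov\big(\xi_{i,a},\,g(V_{i,a})-g(U_i)\big).
\]
Introducing
\[
R_{i,a}=g(V_{i,a})-g(U_i)-Y_{i,a}h(Z_i),\qquad D_i=\sum_a(\xi_{i,a}-\EE\xi_{i,a})Y_{i,a},
\]
we can write the right-hand side as $I_1+I_2+I_3$, where
\[
I_1=\sum_{i,a}\Cov(\xi_{i,a},Y_{i,a})\,\EE h(Z_i),\qquad I_2=\sum_{i,a}\Cov(\xi_{i,a},R_{i,a}),\qquad I_3=\sum_i\Cov\big(D_i,h(Z_i)\big).
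\]

The covariances in $I_1$ are nonnegative and add up to $c_k$. Since $Z_i\le S+v$ and $h$ is nondecreasing, we get $I_1\le c_k\,\EE h(S+v)$.

For $I_2$, note that $R_{i,a}=\varphi(Y_{i,a},U_i-Z_i,Z_i)$, with
\[
\varphi(y_1,y_2,y_3)=g(y_1+y_2+y_3)-g(y_2+y_3)-y_1h(y_3).
\]
Writing $s=y_1+y_2+y_3$, we have
\[
\partial_1\varphi=h(s)-h(y_3),\qquad\partial_2\varphi=h(s)-h(y_2+y_3),\qquad\partial_3\varphi=\partial_2\varphi-y_1h'(y_3).
\]
On the convex set $\{|y_1|+|y_2|\le v\}$, both $y_3$ and $y_2+y_3$ lie within distance $v$ of $s$. All three derivatives are therefore bounded there in absolute value by $2v\,w(s)$. From \eqref{e:size} and \eqref{e:chain} we obtain $R_{i,a}\ll2v\,\Psi(V_{i,a})$, and \eqref{e:newman} yields $|I_2|\le2v\sum_ie_i$.

For $I_3$, we use \eqref{e:product} together with $\|\xi_{i,1}\|_\infty+\|\xi_{i,2}\|_\infty=m_k$ and $Y_{i,a}\ll L_i^{(k)}$. This gives $D_i\ll vX_i^{(k)}+2m_kL_i^{(k)}$. As $h(Z_i)$ is increasing, \eqref{e:newman} implies that
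\begin{equation}\label{e:I3}
\big|\Cov(D_i,h(Z_i))\big|\le v\,\Cov\big(X_i^{(k)},h(Z_i)\big)+2m_k\sum_{j\in B(i,r_k)}\Cov\big(X_j^{(k)},h(Z_i)\big).
\end{equation}
Let $j\in B(i,r_k)$. Then $B(j,r_{k-1})\subset B(i,2r_k)$, so $V_{j,a}-Z_i$ is a sum over $l\in B(i,2r_k)$ of terms equal to either $X_l^{(k)}$ or $X_l^{(k)}-X_l^{(k-1)}$. It is thus increasing and bounded by $v$. Applying \eqref{e:chain} to the pair $(Z_i,V_{j,a}-Z_i)$ and the function $(y_1,y_2)\mapsto h(y_1)$, we find that $h(Z_i)\ll\Psi(V_{j,a})$. Consequently,
\[
\Cov\big(X_j^{(k)},h(Z_i)\big)=\sum_a\Cov\big(\xi_{j,a},h(Z_i)\big)\le e_j.
\]
Summing \eqref{e:I3} over $i$ now gives
\[
|I_3|\le\sum_j\big(v+2m_k|B(j,r_k)|\big)e_j\le3v\sum_je_j.
\]
The three estimates and \eqref{e:ei} prove the lemma.
\end{proof}

\noindent\underline{\it Step 3 (summing over the scales)}. Fix $z\in\RR$. Let $h_0=\one_{(z,\infty)}$ and, for $1\le k\le K$,
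\[
h_k(x)=\min\Big\{1,\exp\Big(1+\frac{x-z}{12v_k}\Big)\Big\},\qquad w_k(x)=\frac{h_k(x)}{10v_k}\,\one_{\{x\le z-11v_k\}}.
\]
The derivative $h_k'$ equals $h_k/(12v_k)$ to the left of $z-12v_k$, and vanishes to the right of this point. Moreover, $h_k(t)\le e^{1/12}h_k(x)$ for $|t-x|\le v_k$, and $e^{1/12}/12<1/10$. Hence Lemma \ref{l:step} applies to the pair $(h_k,w_k)$. We claim that
\begin{equation}\label{e:barrier}
h_{k-1}\le h_k-5v_kw_k.
\end{equation}
For $x>z-11v_k$, the right-hand side equals $1$. For $x=z-11v_k-s$ with $s\ge0$, it equals $\frac12h_k(x)\ge\frac12e^{-s/(12v_k)}$. At such a point $h_0(x)=0$, while for $k\ge2$ the inequality $v_k\ge2v_{k-1}$ gives
\[
h_{k-1}(x)\le\exp\Big(1-\frac{11v_k+s}{12v_{k-1}}\Big)\le e^{-5/6}e^{-s/(12v_k)}.
\]
Since $e^{-5/6}<1/2$, the claim follows.

Let $\zeta=13+12\mathcal E$, where $\mathcal E$ is a standard exponential variable independent of $X$. Then $\EE\zeta=25$ and $h_k(x+v_k)=\PP(x+v_k\zeta>z)$. The positivity of $\nu_{k-1}$, inequality \eqref{e:barrier} and Lemma \ref{l:step} show that
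\begin{equation}\label{e:tele}
\nu_{k-1}(h_{k-1})\le\nu_k(h_k)+c_k\,\PP(S+v_k\zeta>z).
\end{equation}
We add these inequalities and use \eqref{e:ends}, together with $\nu_K(h_K)\le\nu_K(1)$ and $\sum_kc_k\le\sigma^2$. The result is
\[
\sigma^2\big(\PP(S^*>z)-\PP(S>z)\big)\le\sigma^2-\sigma_K^2+\sum_{k=1}^Kc_k\,\PP(|S-z|\le v_k\zeta).
\]
The family $-X$ is associated and has the same numbers $c_k$, and $(-S)^*$ has the law of $-S^*$. The same bound therefore holds for $\sigma^2(\PP(S^*<z)-\PP(S<z))$. Since $S^*$ has a density, we conclude that, for every $z\in\RR$,
\begin{equation}\label{e:layer}
\big|\PP(S^*>z)-\PP(S>z)\big|\le1-\frac{\sigma_K^2}{\sigma^2}+\sum_{k=1}^K\frac{c_k}{\sigma^2}\,\PP(|S-z|\le v_k\zeta).
\end{equation}

\medskip
\noindent\underline{\it Step 4 (smoothing and the recursive inequality)}. This step follows the scheme of \cite[Section 2.1]{NPY}, and makes no use of association.

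\begin{lemma}\label{l:rec}
Let $S$ be any centered random variable with variance $\sigma^2\in(0,\infty)$. Let $\eta\ge0$, and let $\pi$ be a finite measure on $[0,\infty)$ with $b=\int\theta\,\pi(d\theta)<\infty$. If
\[
\big|\PP(S^*>z)-\PP(S>z)\big|\le\eta+\int\PP(|S-z|\le\theta)\,\pi(d\theta)\qquad\text{for all }z\in\RR,
\]
then $\dk(S/\sigma,N)\le20\,b/\sigma+4\eta$.
\end{lemma}

\begin{proof}
Let $\kappa=\dk(S/\sigma,N)$ and $\Delta(z)=\PP(S^*>z)-\PP(S>z)$. For every interval $J$ of length $t>0$, comparison with the Gaussian law gives $\PP(S\in J)\le t/(2\sigma)+2\kappa$. Hence
\[
\frac1t\int_J\PP(|S-z|\le\theta)\,dz=\frac1t\int_{-\theta}^{\theta}\PP(S-s\in J)\,ds\le\frac\theta\sigma+\frac{4\theta\kappa}{t}.
\]
The mean of $|\Delta|$ over $J$ is thus at most $\eta+b/\sigma+4b\kappa/t$. The bound on the density of $S^*$ shows that, for $s\ge0$,
\[
\Delta(x-s)-\frac{s}{2\sigma}\le\Delta(x)\le\Delta(x+s)+\frac{s}{2\sigma}.
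\]
Averaging over $s\in[0,t]$ and using \eqref{e:stein}, we arrive at the recursive inequality
\[
\kappa\le2\Big(\frac{t}{4\sigma}+\eta+\frac b\sigma+\frac{4b}{t}\,\kappa\Big).
\]
If $b>0$, the choice $t=16b$ gives $\kappa\le10b/\sigma+2\eta+\kappa/2$, as required. If $b=0$, let $t\to0$.
\end{proof}

By \eqref{e:layer}, the lemma applies with $\eta=1-\sigma_K^2/\sigma^2$ and $\pi=\sigma^{-2}\sum_kc_k\,\mathrm{Law}(v_k\zeta)$. For this measure, $b=25\sigma^{-2}\sum_kc_kv_k$, and Theorem \ref{t:main} follows. \qed

\subsection{Proof of Corollary \ref{c:rate}}\label{pf:rate}

In this subsection, constants $C$ depend only on $d,p,\lambda$ and $A$. Put
\begin{equation}\label{e:gq}
\gamma=\frac{d+\lambda}{p-2},\qquad q=2^{\gamma+d},\qquad\text{so that}\qquad q^{\rho}=2^{\lambda}.
\end{equation}
For $k\ge1$, take $r_k=2^k$, $m_k=2^{\gamma k}$ and $v_k=5^dq^k$. These scales satisfy \eqref{e:v}. The tail condition gives
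\[
\EE\big|X_i-X_i^{(k)}\big|\le Cm_k^{1-p},\qquad\EE\big|X_i-X_i^{(k)}\big|^2\le Cm_k^{2-p}.
\]
Since $|X_i^{(k)}|\le m_k$, it follows that $|\Cov(X_i,X_j)-\Cov(X_i^{(k)},X_j^{(k)})|\le Cm_k^{2-p}$ for all $i,j$. Treating separately the pairs with $|i-j|>r_k$ and those with $|i-j|\le r_k$, we obtain
\[
\sigma^2-\sigma_k^2\le n\,u(r_k)+Cn\,r_k^d\,m_k^{2-p}\le Cn\,2^{-\lambda k}=Cn\,q^{-\rho k}.
\]
The final bound also holds for $k=0$, because $\sigma^2\le n\,u(0)\le An$. Now use $\sigma_k^2-\sigma_{k-1}^2\le\sigma^2-\sigma_{k-1}^2$ and $\sigma^2\ge n/A$ in Theorem \ref{t:main}:
\[
\dk(S/\sigma,N)\le\frac{C}{\sqrt n}\sum_{k=1}^Kq^{(1-\rho)k}+Cq^{-\rho K}.
\]
If $K$ is the smallest integer with $q^K\ge\sqrt n$, the right-hand side is at most $C\varepsilon_n$. Finally, $\rho>1$ is equivalent to $\lambda(p-3)>d(p-1)$. \qed

\subsection{Proof of Theorem \ref{t:bounded}}\label{pf:bounded}

For $k\ge1$, take $m_k=M$, $r_k=2^k-2$ and $v_k=2^{(k+2)d}M$, so that \eqref{e:v} holds. Choose $K\ge2$ with $r_K$ larger than the diameter of $\Lambda$. Then $\sigma_K^2=\sigma^2$ and $\nu_K=0$. The number $c_k$ is the sum of $\Cov(X_i,X_j)$ over the pairs with $2^{k-1}\le1+|i-j|<2^k$, whence
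\begin{equation}\label{e:sum}
\sum_{k=1}^Kv_k|c_k|\le8^dM\sum_{i,j}(1+|i-j|)^d\,|\Cov(X_i,X_j)|.
\end{equation}
If $X$ is associated, the result follows from Theorem \ref{t:main}.

\smallskip

Suppose that $X$ is negatively associated, and regard all variables as functions on $[-M,M]^\Lambda$. The proof of \eqref{e:newman} now gives
\begin{equation}\label{e:newman2}
|\Cov(F,G)|\le-\Cov(\widetilde F,\widetilde G)
\end{equation}
whenever $F\ll\widetilde F$, $G\ll\widetilde G$, and the pairs $(F,\widetilde F)$ and $(G,\widetilde G)$ depend on disjoint sets of coordinates. For $k\ge1$, we have $X_i^{(k)}=X_i$, and $S-L_i^{(k)}$ does not depend on $X_i$. Thus $\mu_k=-\nu_k$ is a positive functional. Also, $c_1\ge0$ and $c_k\le0$ for $k\ge2$.

Consider the proof of Lemma \ref{l:step} for $k\ge2$. There $\xi_{i,2}=0$, and each remaining covariance involves disjoint sets of coordinates:
\begin{itemize}
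\item $Y_{i,1}$, $R_{i,1}$ and $V_{i,1}$ do not depend on $X_i$;
\item $D_i$ and its dominating function depend only on coordinates in $B(i,r_k)$, and $Z_i$ depends on none of these;
\item for $j\in B(i,r_k)$, neither $Z_i$ nor $V_{j,1}$ depends on $X_j$.
\end{itemize}
That proof therefore applies with $-\Cov$ in place of $\Cov$ and \eqref{e:newman2} in place of \eqref{e:newman}. It shows that the lemma, and hence \eqref{e:tele}, holds for $k\ge2$ with $\mu$ and $|c_k|$ in place of $\nu$ and $c_k$. Summing these inequalities for the family $-X$ and the threshold $-z$, we get
\[
\mu_1(\one_{(-\infty,z)})\le\sum_{k=2}^K|c_k|\,\PP(S-v_k\zeta<z).
\]
Now $\mu_1(1)=\sum_{k\ge2}|c_k|$, and $\mu_1(h)$ is unchanged if $h$ is modified at one point. Therefore
\begin{equation}\label{e:mu1}
\mu_1(h_0)\ge\sum_{k=2}^K|c_k|\,\big\{\PP(S>z)-\PP(|S-z|\le v_k\zeta)\big\}.
\end{equation}

It remains to treat the first scale, for which $r_1=0$. Let $g$ be a primitive of $h_1$, and let $U_i=S-X_i$. Then
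\[
\nu_0(h_1)+\mu_1(h_1)=\sum_i\EE\big[X_i\big(g(U_i+X_i)-g(U_i)\big)\big]\le\sum_i\EE\big[X_i^2\,h_1(U_i+M)\big].
\]
Since $X_i^2\ll2MX_i$ and $2M\le v_1$, inequality \eqref{e:newman2} bounds the last sum by
\[
c_1\,\EE h_1(S+2M)+2M\mu_1\big(h_1'(\cdot+M)\big)\le c_1\,\PP(S+v_1\zeta>z)+5v_1\,\mu_1(w_1).
\]
The identities \eqref{e:ends} do not depend on association. Using them with \eqref{e:barrier}, we find
\[
\sigma^2\,\PP(S^*>z)\le\nu_0(h_1)\le c_1\,\PP(S+v_1\zeta>z)-\mu_1(h_0).
\]
In view of \eqref{e:mu1} and of the identity $c_1-\sum_{k\ge2}|c_k|=\sigma^2$, this gives
\[
\PP(S^*>z)-\PP(S>z)\le\sum_{k=1}^K\frac{|c_k|}{\sigma^2}\,\PP(|S-z|\le v_k\zeta).
\]
As in Step 3, passing to $-X$ yields the same bound for the absolute value. We conclude by Lemma \ref{l:rec}, with $\eta=0$ and $b=25\sigma^{-2}\sum_k|c_k|v_k$, and by \eqref{e:sum}. \qed

\appendix
\section{Optimality of the rates: proof of Proposition \ref{p:lower}}\label{s:lower}

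Both examples are Poisson superpositions of cubes. For $l\ge1$, choose an integer $s_l\ge1$, a height $H_l\ge1$ and a number $\pi_l\in(0,1]$, with $\sum_l\pi_lH_l^2s_l^d<\infty$. Let $Q_l=\{0,\dots,s_l-1\}^d$. Let $P_{l,y}$, for $l\ge1$ and $y\in\ZZ^d$, be independent Poisson variables with means $\pi_ls_l^{-d}$. Define
\[
X_i=\sum_{l\ge1}H_l(N_{l,i}-\pi_l),\qquad N_{l,i}=\sum_{y:\,i\in y+Q_l}P_{l,y}.
\]
The variable $N_{l,i}$ is Poisson with mean $\pi_l$, and the series converges almost surely and in $L^2$. The field is centered and stationary. It is associated, being a limit of nondecreasing functions of independent variables \cite{EPW}. Level $l$ contributes $\pi_lH_l^2s_l^d$ to $\sum_{j\in\ZZ^d}\Cov(X_i,X_j)$, and contributes nothing to the terms with $|i-j|\ge s_l$. Hence
\begin{equation}\label{e:ulower}
u(r)\le\sum_{l:\,s_l>r}\pi_lH_l^2s_l^d,\qquad cn\le\sigma^2\le Cn.
\end{equation}

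We claim that, when $\Lambda$ is a large cube,
\begin{equation}\label{e:lower}
\dk(S/\sigma,N)\ge\frac{c}{\sqrt n}\sum_{l:\,H_ls_l^d\le\sigma}\pi_lH_l^3s_l^{2d}.
\end{equation}
Put $b_{l,y}=H_l|\Lambda\cap(y+Q_l)|/\sigma$, so that $\sum_{l,y}\pi_ls_l^{-d}b_{l,y}^2=1$. Then $\EE e^{\mathrm itS/\sigma}=e^{-\alpha(t)-\mathrm i\beta(t)}$, with
\[
\alpha(t)=\sum_{l,y}\pi_ls_l^{-d}\big(1-\cos(tb_{l,y})\big),\qquad\beta(t)=\sum_{l,y}\pi_ls_l^{-d}\big(tb_{l,y}-\sin(tb_{l,y})\big).
\]
For $t\ge0$, all the terms are nonnegative and both sums are at most $t^2/2$. For $t\in[1/2,1]$, it follows that
\[
-\EE\sin(tS/\sigma)=e^{-\alpha(t)}\sin\beta(t)\ge c\,\beta(t)\ge c'\sum_{l,y:\,b_{l,y}\le1}\pi_ls_l^{-d}b_{l,y}^3.
\]
If $H_ls_l^d\le\sigma$, then $s_l\le Cn^{1/(2d)}$, so for large $n$ at least $n/2$ translates of $Q_l$ lie inside $\Lambda$. The last sum is therefore at least a constant times the right-hand side of \eqref{e:lower}. Now let $\chi$ be a smooth probability density supported in $[1/2,1]$, and set $\psi(x)=\int\chi(t)\sin(tx)\,dt$. This is an odd Schwartz function, so $\EE\psi(N)=0$ and
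\[
|\EE\psi(S/\sigma)|\le\|\psi'\|_{L^1(\RR)}\,\dk(S/\sigma,N).
\]
This proves \eqref{e:lower}.

\smallskip

For Item i), take $s_l=2^l$, $H_l=2^{\gamma l}$ and $\pi_l=H_l^{-p}$, with $\gamma$ and $q$ as in \eqref{e:gq}. Then $\pi_lH_l^2s_l^d=2^{-\lambda l}$, and \eqref{e:ulower} gives the last two conditions in \eqref{e:hyp}. To check the first one, let $x\ge1$. The probability that $N_{l,0}\ne0$ for some $l$ with $H_l>x$ is at most $\sum_{H_l>x}\pi_l\le Cx^{-p}$. For a fixed integer $m>p$, we have $\EE N_{l,0}^m\le C\pi_l$, and Minkowski's inequality gives
\[
\Big\|\sum_{l:\,H_l\le x}H_lN_{l,0}\Big\|_{L^m}\le C\sum_{l:\,H_l\le x}H_l^{1-p/m}\le Cx^{1-p/m}.
\]
By Markov's inequality, this sum exceeds $x$ with probability at most $Cx^{-p}$. Since $\sum_lH_l\pi_l<\infty$, the tail condition follows. Finally, $H_ls_l^d=q^l$ and $\pi_lH_l^3s_l^{2d}=q^{(1-\rho)l}$, so the right-hand side of \eqref{e:lower} is at least $c\,\varepsilon_n$.

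\smallskip

For Item ii), take $s_l=l$, $H_l=e^l$ and $\pi_l=l^{-2}e^{-3l}$. By \eqref{e:ulower}, $u$ decays exponentially. The $a$th cumulant of any partial sum of $\sum_lH_lN_{l,0}$ is at most $\sum_l\pi_lH_l^a$, which is finite for $a\le3$. Hence $\EE|X_0|^3<\infty$, by monotone convergence. The sum in \eqref{e:lower} is at least $\sum_{l\le c\log n}l^{2d-2}$, which is of order $(\log n)^{2d-1}$. \qed

\end{document}
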